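\documentclass[11pt,leqno,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,indentfirst}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmA}{Theorem}\renewcommand{\thethmA}{A\arabic{thmA}}
\newtheorem{thmB}{Theorem}\renewcommand{\thethmB}{B}
\newtheorem{thmC}{Theorem}\renewcommand{\thethmC}{C\arabic{thmC}}
\newtheorem{thmD}{Theorem}\renewcommand{\thethmD}{D}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{\bf Invariant manifolds of homoclinic orbits and super-homoclinics in $\R^4$: resonances, tangencies, and existence in coupled Schr\"odinger equations}
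\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a transverse homoclinic loop in the symmetry plane of a $\mathbb Z_2$-equivariant flow in $\R^4$ with a first integral. We give a necessary and sufficient condition for $\Gamma$ to have a stable or an unstable manifold. It needs neither the non-resonance nor the non-degeneracy hypothesis of Bakrani, Lamb and Turaev. We then remove transversality from their theorem on super-homoclinic orbits: if the two manifolds of $\Gamma$ meet along another orbit without coinciding locally, then there are $n$-pulse loops nearby for all large $n$. An example shows that local coincidence must be excluded. Finally, we prove their conjecture that the coupled nonlinear Schr\"odinger equations have transverse super-homoclinic orbits, provided one self-interaction coefficient is large.
\end{abstract}

\noindent{\small Keywords: homoclinic loop, super-homoclinic, resonance, tangency, coupled Schr\"odinger equations}

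\tableofcontents

\section{Introduction}

\subsection{Background}

In a system with a first integral, generic homoclinic loops to a saddle with real eigenvalues create no recurrent dynamics in the level of the saddle \cite{Tur14}. Symmetry changes this. A loop, or a union of loops, can acquire stable and unstable manifolds of its own. An orbit in their intersection is called super-homoclinic. Shilnikov and Turaev \cite{ST97} showed for a bouquet of four loops that a transverse super-homoclinic orbit is a limit of multi-pulse loops. Related structures appear in \cite{Hom96,Tur01}.

Bakrani, Lamb and Turaev \cite{BLT22} developed this theory for a loop $\Gamma$ in the symmetry plane of a four-dimensional system whose saddle has eigenvalues $\pm\lambda_1,\pm\lambda_2$. They decided when $\Gamma$ has invariant manifolds, assuming that $\lambda_2\ne2\lambda_1$ and, for $\lambda_2>2\lambda_1$, that two coefficients $b,c$ of the global map are nonzero. They proved that a transverse super-homoclinic orbit forces infinitely many multi-pulse loops. They also made two conjectures: that periodic orbits can be born in the level of the saddle at $\lambda_2=2\lambda_1$, and that the coupled nonlinear Schr\"odinger equations have transverse super-homoclinic orbits. Bakrani has since treated the neighboring levels \cite{Bak24} and a four-loop bouquet with $\lambda_1<\lambda_2<2\lambda_1$ \cite{Bak26}. Both papers leave out the level of the saddle at the resonance, and in \cite{Bak26} a transverse super-homoclinic orbit is again a hypothesis.

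Here we remove the restrictions on $\lambda_2/\lambda_1$, $b$ and $c$, as well as the transversality of the super-homoclinic orbit. We show that no periodic orbits are born from $\Gamma$ in the level of the saddle, and we prove the second conjecture on an unbounded open set of parameters.

\subsection{Problem setting and results}

Let $X$ be a $C^\infty$ vector field on $\R^4=\{(u_1,u_2,v_1,v_2)\}$ with a $C^\infty$ first integral $H$.

\begin{assumption}\label{as:saddle}
The origin $O$ is an equilibrium with linear part $L=\operatorname{diag}(-\lambda_1,-\lambda_2,\lambda_1,\lambda_2)$, where $0<\lambda_1\le\lambda_2$. We have $H(O)=0$, and the Hessian of $H$ at $O$ is nondegenerate. Both $X$ and $H$ are invariant under the reflection $\sigma\colon(u_1,v_1)\mapsto(-u_1,-v_1)$.
\end{assumption}

\begin{assumption}\label{as:loop}
The plane $\{u_1=v_1=0\}$ contains a homoclinic loop $\Gamma$ along which $W^s(O)$ and $W^u(O)$ are transverse in $\{H=0\}$.
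\end{assumption}

\begin{definition}[\cite{BLT22}]
Let $\cA$ be a loop or a union of loops, and let $\cU$ be a small open neighborhood of $\cA\cup\{O\}$ in $\{H=0\}$. The set $W^u_\loc(\cA)$ consists of $\cA$ and of all points whose backward orbit stays in $\cU$ and has $\alpha$-limit set $\cA\cup\{O\}$. The set $W^s_\loc(\cA)$ is defined in the same way by forward orbits.
\end{definition}

We rescale time so that $\lambda_1=1$ and $\lambda_2=\nu\ge1$. Near $O$ we use coordinates in which $X$ is a polynomial containing only resonant terms, and $H=u_1v_1-u_2v_2+\cdots$ (Section~\ref{sec:coord}). In these coordinates $\Gamma$ leaves $O$ along the positive $v_2$-axis and returns along the positive $u_2$-axis. Inside $\{H=0\}$ we take two small cross-sections to $\Gamma$. They are graphs,
\[
\Pi^s=\{(x,1,v,\kappa^s(x,v))\},\qquad \Pi^u=\{(u,\kappa^u(u,y),y,1)\},
\]
where $\kappa^s$ and $\kappa^u$ are even functions. The flow along $\Gamma$ defines an odd diffeomorphism from $\Pi^u$ to $\Pi^s$, the global map
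\[
(x,v)=G(u,y)=(au+by,\;cu+dy)+\cdots.
\]
Transversality of $\Gamma$ means that $d\ne0$.

\begin{definition}\label{def:sign}
For each even integer $j$ with $2\le j<\nu$, let $B_j$ be the Taylor coefficient of $y^j$ in $\kappa^s(G(0,y))$, and let $C_j$ be that of $x^j$ in $\kappa^u(G^{-1}(x,0))$. If $\nu$ is an even integer, let $B_\nu$ be the coefficient of $v_1^\nu$ in $\dot v_2$, and let $-C_\nu$ be that of $u_1^\nu$ in $\dot u_2$.

If $B_m$ is the first nonzero entry of the finite list $B_2,B_4,\dots$, we call $m$ the \emph{unstable order} of $\Gamma$ and $\chi^u=\operatorname{sgn}B_m$ its \emph{unstable sign}. If there is no nonzero entry, we set $m=\nu$ and $\chi^u=0$. The \emph{stable order} and the \emph{stable sign} $\chi^s$ are defined in the same way from $C_2,C_4,\dots$.
\end{definition}

\subsubsection{Dynamics near a single homoclinic orbit}

\begin{thmA}\label{thm:trap}
Under Assumptions~\ref{as:saddle} and~\ref{as:loop}, the following hold for every $\nu\ge1$.
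\begin{enumerate}[(i)]
\item A forward orbit that stays in $\cU$ lies in $W^s(O)\cup W^s_\loc(\Gamma)$. A backward orbit that stays in $\cU$ lies in $W^u(O)\cup W^u_\loc(\Gamma)$.
\item There is a neighborhood of $\Gamma\cup\{O\}$ in $\R^4$ in which no $\sigma$-invariant system $(\tilde X,\tilde H)$, sufficiently $C^1\times C^2$-close to $(X,H)$, has a periodic orbit in the level of its saddle.
\end{enumerate}
\end{thmA}

Part (i) is in \cite{BLT22} for $\nu\ne2$. Part (ii) rules out the birth of periodic orbits from $\Gamma$ conjectured in \cite[Section 1.2.2]{BLT22}. The next theorem is the complete criterion.

\begin{thmA}\label{thm:crit}
Let Assumptions~\ref{as:saddle} and~\ref{as:loop} hold. If $\chi^u=1$, then $W^u_\loc(\Gamma)$ is a two-dimensional $C^1$ manifold, tangent to $W^u(O)$ along $\Gamma$. In all other cases $W^u_\loc(\Gamma)=\Gamma$. The same is true with $s$ in place of $u$.
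\end{thmA}

For $\nu<2$ the lists are empty. For $\nu>2$ they begin with $B_2=bd$ and $C_2=-cd/(ad-bc)^2$, by Lemma~\ref{lem:sec}. So the first step of the test is the sign condition of \cite{BLT22}, where $b,c,d$ are computed in a different normal form. The remaining cases behave differently. At $\nu=2$ the manifolds can exist, but the global map plays no role: the answer is given by a quadratic term of $X$ at $O$. If $\nu>2$ and $b=0$, an unstable manifold can exist only for $\nu\ge4$. Each further degeneracy moves this threshold to the next even integer.

\subsubsection{Dynamics near a homoclinic figure-eight}

A second loop in the symmetry plane uses the negative $u_2$- and $v_2$-axes. We define its orders and signs after the change $(u_2,v_2)\mapsto(-u_2,-v_2)$.

\begin{assumption}\label{as:eight}
The plane $\{u_1=v_1=0\}$ contains two transverse loops $\Gamma_1$ and $\Gamma_2$. They have the same unstable order and the same stable order.
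\end{assumption}

The orders agree if $\nu\le2$, if $b$ and $c$ are nonzero for both loops, or if a symmetry exchanges the loops. We do not treat figure-eights with unequal orders.

\begin{thmB}\label{thm:eight}
Let Assumptions~\ref{as:saddle} and~\ref{as:eight} hold, and let $\cA=\Gamma_1\cup\Gamma_2$. If $\chi^u=-1$ for both loops, then $W^u_\loc(\cA)$ is a two-dimensional $C^1$ manifold, tangent to $W^u(O)$ along $\cA$. In all other cases $W^u_\loc(\cA)=\cA$. The same is true with $s$ in place of $u$.
\end{thmB}

\subsubsection{Dynamics near a super-homoclinic orbit}

Let $\cA$ be the loop of Assumption~\ref{as:loop} or the figure-eight of Assumption~\ref{as:eight}. An orbit $\cS$ is \emph{super-homoclinic} to $\cA$ if both of its limit sets equal $\cA\cup\{O\}$. In that case $W^u_\loc(\cA)$ and $W^s_\loc(\cA)$ are manifolds, by the theorems above. Carried along $\cS$ to a cross-section in $\{H=0\}$, they give two germs of curves through one point. We call $\cS$ \emph{coincident} if these germs are equal. We call it \emph{crossing} if one germ has points on both sides of the other. A transverse intersection is crossing.

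A loop is \emph{$n$-pulse} if it meets $\Pi^s$ exactly $n$ times. For a figure-eight we count the sections of both loops. We choose the sections so that $\cS$ avoids their boundaries.

\begin{thmC}\label{thm:super}
Let $\cS$ be a super-homoclinic orbit that is not coincident. Then every neighborhood $\cN$ of the closure of $\cS\cup\sigma\cS$ contains $n$-pulse homoclinic loops to $O$ for all sufficiently large $n$.
\end{thmC}

This includes one-sided tangencies of any order, finite or infinite, whichever sides of the two manifolds face each other. For a crossing we obtain more.

\begin{thmC}\label{thm:cross}
If $\cS$ is crossing, then the closure of $\cS\cup\sigma\cS$ in Theorem~\ref{thm:super} may be replaced by that of $\cS$. Moreover, for every $\cN$ as in Theorem~\ref{thm:super} there is $\gamma>0$ such that $\cN$ contains at least $e^{\gamma n}$ $n$-pulse loops for all large $n$. It also contains a compact invariant subset of $\{H=0\}$ on which the flow has positive topological entropy.
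\end{thmC}

The one remaining hypothesis of Theorem~\ref{thm:super} cannot be dropped.

\begin{thmC}\label{thm:example}
There is a system satisfying Assumptions~\ref{as:saddle} and~\ref{as:loop} that has a coincident super-homoclinic orbit $\cS$, and for which $\Gamma$ is the only homoclinic loop in some neighborhood of the closure of $\cS\cup\sigma\cS$.
\end{thmC}

\subsection{Coupled nonlinear Schr\"odinger equations}

Consider, for $\alpha,\beta>0$, the equations
\[
i\Psi_t+\Psi_{xx}+2(\alpha|\Psi|^2+|\Phi|^2)\Psi=0,\qquad
i\Phi_t+\Phi_{xx}+2(|\Psi|^2+\beta|\Phi|^2)\Phi=0 .
\]
The real profiles of standing waves $(e^{it}\psi(x),e^{i\omega^2t}\phi(x))$ satisfy the Hamiltonian system
\begin{equation}\label{eq:cnls}
\ddot\psi=\psi-2(\alpha\psi^2+\phi^2)\psi,\qquad
\ddot\phi=\omega^2\phi-2(\psi^2+\beta\phi^2)\phi,
\end{equation}
where from now on the independent variable is called $t$. Here $\nu=\omega$. The solutions $\psi=0$, $\phi=\pm\omega\beta^{-1/2}\operatorname{sech}\omega t$ form a figure-eight. Define $\ell>0$ by $\ell(\ell+1)=2/\beta$.

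\begin{thmD}\label{thm:cnls}
Let $\omega>2$, and suppose that neither $\ell$ nor $\ell-1/\omega$ is an integer. Then there is $\alpha_0(\beta,\omega)$ such that \eqref{eq:cnls} has a transverse super-homoclinic orbit for every $\alpha>\alpha_0$. It is super-homoclinic to the figure-eight if the fractional part of $\ell$ is less than $1/\omega$, and to a single loop otherwise. In particular, the conclusions of Theorem~\ref{thm:cross} hold for \eqref{eq:cnls}.
\end{thmD}

The excluded values of $\ell$ are exactly those with $bd=0$. Thus we cover every pair $(\beta,\omega)$ for which invariant manifolds were constructed in \cite{BLT22}. Some restriction on $(\beta,\omega)$ is needed. The symmetry $\phi\mapsto-\phi$ forbids the term $v_1^\nu$ in $\dot v_2$. Hence, by Theorems~\ref{thm:crit} and~\ref{thm:eight}, these loops, when transverse, have no super-homoclinic orbits if $1\le\omega\le2$, or if $\ell$ is an integer and $2<\omega\le4$. We do not settle the conjecture of \cite[Section 1.3]{BLT22} for $\alpha\le\alpha_0$.

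\subsection{Methods and organization}

In Section~\ref{sec:local} we estimate the flow near $O$. A polynomial normal form lets us factor out the linear flow and obtain derivative bounds from Cauchy's inequalities.

In Section~\ref{sec:global} we show that an orbit trapped near $\Gamma$ in backward time stays in a thin horn around $W^u(O)$. There we use Shilnikov's cross-maps \cite{SSTC}, with a power of the distance as a coordinate, as in \cite{BLT22}. We then show that the traces of the two manifolds bound a sector in which the Poincar\'e map behaves topologically like a saddle. Passing through this sector turns the most difficult tangency into a crossing. The division of tangencies according to sides goes back to Gavrilov and Shilnikov \cite{GS72}. The use of topological crossings to obtain entropy follows \cite{BW95,KY01}.

Section~\ref{sec:cnls} proves Theorem~\ref{thm:cnls}. For large $\alpha$ the pulses of $\phi$ are far apart. Between two pulses $\psi$ is nearly a Duffing oscillator, whose twist winds the unstable manifold across the fixed set of a reversing symmetry. The appendices contain the proof of the flow estimates and the example for Theorem~\ref{thm:example}.

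We write $C,c_0$ for positive constants that may change from line to line, and $f\asymp g$ if $f/g$ lies between two such constants. Reversing time and exchanging $u_i$ with $v_i$ exchanges all stable and unstable objects, so we prove only one statement of each such pair.

\section{Analysis near the equilibrium state $O$}\label{sec:local}

\subsection{Choice of coordinates}\label{sec:coord}

We use the finitely smooth Sternberg--Chen theorem in the following form; see \cite{IY91} for families and \cite{BK02,Bon00} for symmetries.

\begin{quote}
\emph{Let $X_\eps$ be a $C^\infty$ local family of vector fields with a fixed hyperbolic diagonal linear part $L$ at $O$, equivariant under a group of coordinate reflections. For every finite $r$ there is an equivariant local change of coordinates, tangent to the identity and $C^r$ in the phase variables and $\eps$, that brings $X_\eps$ to the form $L+N_\eps$. Here $N_\eps$ is a polynomial field of bounded degree, without constant or linear terms, that commutes with $L$.}
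\end{quote}

\noindent The symmetry causes no difficulty: both the Poincar\'e--Dulac procedure and the homotopy method solve linear equations, whose solutions can be averaged over the group. The parameter is needed only in Section~\ref{sec:cnls}.

Fix $r>\nu+5$ and write $X=L+N$. The monomial $u_1^iu_2^jv_1^kv_2^l$ has \emph{weight} $k-i+\nu(l-j)$. The four components of $N$ consist of monomials of weights $-1,-\nu,1,\nu$ respectively. In particular, the local stable and unstable manifolds of $O$ are the planes $\{v_1=v_2=0\}$ and $\{u_1=u_2=0\}$. Let $\mu$ be the coefficient of $v_1^\nu$ in $\dot v_2$. By symmetry, $\mu=0$ unless $\nu$ is an even integer.

The quadratic part of $H$ is a combination of $u_1v_1$ and $u_2v_2$. We orient the $u_2$- and $v_2$-axes along $\Gamma$, and then scale $u_1$ and $H$ so that this part is $u_1v_1-u_2v_2$. After a dilation, $N$ is $C^1$-small and $H$ is $C^2$-close to its quadratic part on a neighborhood of the \emph{box} $\{|u_i|\le1,\ |v_i|\le1\}$. In the box, $\max|u_i|$ decays and $\max|v_i|$ grows exponentially along orbits.

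\begin{lemma}\label{lem:sec}
We have $\kappa^s=v\,k^s(x,v)$ and $\kappa^u=u\,k^u(u,y)$, where $k^s,k^u$ are odd, $k^s_x(0)>0$ and $k^u_y(0)>0$. If $\nu>2$, the quadratic parts of $\kappa^s$ and $\kappa^u$ are $xv$ and $uy$. If instead $H=\eps u_1v_1-u_2v_2+\cdots$ and $\nu>2$, they are $\eps xv$ and $\eps uy$.
\end{lemma}

\begin{proof}
The first claim follows from the implicit function theorem, since $H$ is $\sigma$-invariant and vanishes on both local manifolds of $O$.

Let $\nu>2$. Give $u_2$ degree $0$, give $u_1,v_1$ degree $1$, and give $v_2$ degree $2$. By the weight condition, every monomial in a component of $N$ has higher degree than the corresponding variable. Hence the part of $H$ of lowest degree,
\[
A_1(u_2)u_1v_1+A_2(u_2)v_1^2+A_3(u_2)v_2,
\]
is invariant under $e^{tL}$. So $A_1(1)=A_1(e^{-\nu t})$, $A_2(1)=e^{2t}A_2(e^{-\nu t})$ and $A_3(1)=e^{\nu t}A_3(e^{-\nu t})$. Letting $t\to\infty$ gives $A_1(1)=A_1(0)$, $A_2(1)=0$ and $A_3(1)=-1$.
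\end{proof}

\subsection{Trajectories near the equilibrium state}

Write the solution that starts at $(x,1,v,w)$ as
\[
\bigl(e^{-t}U_1,\ e^{-\nu t}U_2,\ e^{t}V_1,\ e^{\nu t}V_2\bigr).
\]
Since $N$ commutes with $L$, the vector $(U_1,U_2,V_1,V_2)$ is a trajectory of $N$. Put $\Lambda=\bigl|\ln|v|\bigr|$, and let $O^*(f)$ mean $O(|f|\Lambda^C)$.

\begin{lemma}\label{lem:flow}
For small $v\ne0$, $|x|\le\frac12$, $|w|\le|v|$ and $0\le t\le2\Lambda$,
\begin{gather*}
U_1=x+O^*(v),\qquad U_2=1+O^*(|x|+|v|),\qquad V_1=v+O^*(|xw|+v^2),\\
V_2=w\bigl(1+O^*(v)\bigr)+\mu v^\nu t+O^*(|v|^{\nu+1}).
\end{gather*}
In a cone $|x|\le C|v|$, the derivatives $\partial_t$, $v\partial_x$, $v\partial_v$, $v\partial_w$ of each remainder satisfy the same bound, with $x$ and $w$ replaced by $v$.
\end{lemma}

The proof is in Appendix~\ref{app:flow}. In such a cone $V_1/v\to1$, so the orbit leaves the box before the time $2\Lambda$.

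\subsection{The local map}

\begin{lemma}\label{lem:exit}
Let $\nu\ge2$ and $\chi=\pm1$. Let $(x,v)\to0$ in $\Pi^s$ with $v\ne0$, and put $w=\kappa^s(x,v)$. Suppose that
\begin{equation}\label{eq:exit}
\text{either}\quad \chi w\ge c_0|v|^m\ \text{ with } m<\nu,
\qquad\text{or}\quad \chi\mu>0\ \text{ and }\ \chi w\ge-C|v|^\nu .
\end{equation}
Then the orbit leaves the box through the face $v_2=\chi$ at a time $\tau\in[\Lambda/2\nu,2\Lambda]$, and the exit point tends to $(0,0,0,\chi)$.
\end{lemma}

\begin{proof}
Since $V_1,V_2=O^*(v)$, the orbit is still in the box at the time $\Lambda/2\nu$. For $t\in[\Lambda/2\nu,2\Lambda]$, Lemma~\ref{lem:flow} and \eqref{eq:exit} give $\chi V_2\ge\frac12|w|+K|v|^\nu$, where $K\to\infty$. Hence the orbit exits in this interval of time. There
\[
\frac{|v_1|^\nu}{|v_2|}=\frac{|V_1|^\nu}{|V_2|}\le
\frac{C|v|^\nu+O^*(|w|^\nu)}{\frac12|w|+K|v|^\nu}\longrightarrow0 .
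\]
So $v_2=\chi$ and $v_1\to0$ at the exit. Also $u_1,u_2\to0$, because $\tau\to\infty$.
\end{proof}

\section{Analysis near homoclinics and super-homoclinics}\label{sec:global}

\subsection{Orbits that stay near the loops}

Let $\cA$ be the loop or the figure-eight. Write $\mathbf z=(u_1,v_1)$ in the original coordinates of $\R^4$. The next lemma uses a compactness argument familiar from the theory of dichotomies \cite{SS74}.

\begin{lemma}\label{lem:dich}
There are $t_0>0$ and a neighborhood of $\cA\cup\{O\}$ in $\R^4$ with the following property. If an orbit of a $\sigma$-equivariant field sufficiently $C^1$-close to $X$ stays in this neighborhood for $|t|\le t_0$, then $|\mathbf z(0)|\le\frac12\max_{|t|\le t_0}|\mathbf z(t)|$.
\end{lemma}

\begin{proof}
By symmetry, $\dot{\mathbf z}=A(p)\mathbf z$, where the matrix $A$ depends continuously on the point $p$ and on the field. On the symmetry plane this is the normal variational equation. If the lemma fails, there are fields tending to $X$ and orbit segments in shrinking neighborhoods with $|\mathbf z(t)|<2|\mathbf z(0)|$ on longer and longer intervals. A subsequence of $\mathbf z(t)/|\mathbf z(0)|$ converges to a nonzero bounded solution of the normal variational equation of $X$ along $O$ or along a loop. The first is impossible by hyperbolicity, and the second by transversality.
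\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Suppose an orbit stays in the neighborhood for $t\le0$, and put $M(t)=\sup_{t'\le t}|\mathbf z(t')|$. Then $M(t-t_0)\le M(t)/2$. So $M(t)$ is attained on $[t-t_0,t]$, and $M(t)\le C|\mathbf z(t)|$. Therefore
\begin{equation}\label{eq:decay}
|\mathbf z(t')|\le Ce^{-c_0(t-t')}|\mathbf z(t)|\qquad(t'\le t\le0).
\end{equation}
The $\alpha$-limit set thus lies in the symmetry plane. In that plane, the level of the saddle near $\cA\cup\{O\}$ consists of the saddle and its separatrices, by the Morse lemma. This proves (i).

The same argument applies to nearby systems. By \eqref{eq:decay}, a periodic orbit in the neighborhood lies in the symmetry plane. It passes near the saddle, so it cannot lie in the level of the saddle. This proves (ii).
\end{proof}

\subsection{Dynamics near the homoclinic orbit $\Gamma$}

Let $m$ be the unstable order. If $\chi^u\ne0$, then $m$ is even, and on $\Pi^u$ we put
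\[
\xi=u/y^{m-1}.
\]
By a \emph{horn} we mean a set $\{|\xi|\le\eta,\ 0<|y|\le y_0\}$ in $\Pi^u$.

\begin{lemma}\label{lem:horn}
Suppose an orbit not in $W^u(O)$ stays in $\cU$ for $t\le0$. If $\cU$ is small enough, then $\chi^u\neq0$, and for $t\le0$ the orbit meets $\Pi^u$ only inside a prescribed horn.
\end{lemma}

\begin{proof}
Let $(u_n,y_n)$, $n\le0$, be the successive points of the orbit on $\Pi^u$. Given $\delta>0$, for small $\cU$ we have
\begin{equation}\label{eq:cone}
|u_n|\le\delta|y_n|,\qquad |y_{n-1}|\le\delta|y_n|,\qquad 0<|y_n|\le\delta .
\end{equation}
Indeed, normalize $\mathbf z$ at the time of the $n$-th intersection and let $\cU$ shrink. By \eqref{eq:decay}, every limit is a solution of the variational equation along $\Gamma$ that is bounded in backward time. Such a solution is tangent to $W^u(O)$, which gives the first inequality. The second follows from \eqref{eq:decay}, because the return times tend to infinity.

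Let $\tau_n$ be the time spent in the box just before reaching $(u_n,y_n)$, and put $h_n=e^{-\nu\tau_n}$. As $d\ne0$, the point $G(u_n,y_n)$ lies in a cone $|x|\le C|v|$ and has $|v|\asymp|y_n|$. At the exit from the box, the second, third and fourth coordinates equal $\kappa^u$, $y$ and $\pm1$. Lemmas~\ref{lem:sec} and~\ref{lem:flow} therefore give
\begin{equation}\label{eq:three}
|u_ny_n|\asymp h_n,\qquad h_{n+1}|y_{n+1}|^\nu\asymp|y_n|^\nu,\qquad h_{n+1}=|V_2(\tau_{n+1})| .
\end{equation}
The function $\kappa^s\circ G$ is even, so
\begin{equation}\label{eq:w}
\kappa^s(G(u,y))=\kappa^s(G(0,y))+O(|uy|)\quad\text{for }|u|\le|y|.
\end{equation}
Moreover, $\kappa^s(G(0,y))=O(|y|^m)$.

Put $f(y)=|y|^\nu\bigl|\ln|y|\bigr|$ if $m=\nu$ and $\mu\ne0$, and $f(y)=|y|^m$ otherwise. The formula for $V_2$ now yields $h_{n+1}\le C(h_n+f(y_n))$, with $C$ independent of $\delta$. We iterate this inequality backwards. By \eqref{eq:cone} and \eqref{eq:three} we have $f(y_{n-1})\le\sqrt\delta f(y_n)$ and $h_{n-k}=O(\delta^{2k})$. So for small $\delta$,
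\[
h_{n+1}\le2Cf(y_n).
\]
We combine this with \eqref{eq:three}.
\begin{itemize}
\item If $\chi^u=0$, then $f(y)=|y|^\nu$ and $|y_{n+1}|\ge c_0$. This contradicts \eqref{eq:cone}.
\item If $m<\nu$, then $|\xi_{n+1}|\asymp h_{n+1}/|y_{n+1}|^m=O(\delta^m)$.
\item If $m=\nu$ and $\mu\ne0$, then $|\xi_{n+1}|\asymp h_{n+1}^2/|y_n|^\nu=O(|y_n|^\nu\ln^2|y_n|)$.\qedhere
\end{itemize}
\end{proof}

We now identify mirror points, and use the coordinates $\xi$ and $z=|y|^\theta$ on the horn.

\begin{lemma}\label{lem:cross}
Let $\chi^u\ne0$. For suitable small $\eta,\theta,y_0$, every orbit starting in the horn next leaves the box through the face $v_2=\chi^u$. Moreover, there is a $C^1$ map $(F,Y)$ of the rectangle $[-\eta,\eta]\times[0,y_0^\theta]$ into itself with the following properties.
\begin{enumerate}[(i)]
\item For two points of the rectangle with $z,\bar z>0$, the orbit of $(\xi,z)$ exits at $(\bar\xi,\bar z)$ if and only if $\bar\xi=F(\xi,\bar z)$ and $z=Y(\xi,\bar z)$.
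\item The map and its differential vanish at $\bar z=0$, and $Y>0$ for $\bar z>0$. Its Lipschitz constant in the maximum norm is at most $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y>0$. We now write $\Lambda=|\ln y|$, which differs from the earlier $\Lambda$ by a bounded amount. By \eqref{eq:w}, the point $G(\xi y^{m-1},y)$ has
\[
x=O(y),\qquad v=y\bigl(D(\xi)+O(y)\bigr),\qquad w=y^m\bigl(P(\xi)+O(y)\bigr).
\]
Here $D,P$ are polynomials, $D(0)=d$, and $P(0)=B_m$ if $m<\nu$. Each $O(y)$ is $y$ times a $C^1$ function. Fix $\eta$ so that $D$, and also $P$ if $m<\nu$, has no zeros in $[-\eta,\eta]$. Then \eqref{eq:exit} holds with $\chi=\chi^u$, and the first claim follows from Lemma~\ref{lem:exit}.

Let $R$ denote any function of $(\xi,\Lambda,\tau)$ that is $O(y^{1/2})$ together with its first derivatives. Put $\mu_0=\mu$ if $m=\nu$, and $\mu_0=0$ otherwise. By Lemma~\ref{lem:flow}, the passage time $\tau$ and the exit value $\bar y>0$ satisfy
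\begin{equation}\label{eq:passage}
e^{-\nu\tau}=y^m\,|P+\mu_0D^\nu\tau+R|,\qquad \bar y=e^\tau y\,|D+R| .
\end{equation}
Take logarithms in the first equation and differentiate. As $\Lambda\to\infty$ we get
\[
\tau/\Lambda\to m/\nu,\qquad \tau_\Lambda\to m/\nu,\qquad \tau_\xi=O(1).
\]
Define $Z=|\ln\bar y|$ if $m<\nu$, and $Z=\bar y^{-\nu}$ if $m=\nu$. By \eqref{eq:passage}, in these two cases
\[
Z=\Lambda-\tau-\ln|D+R|,\qquad\text{respectively}\qquad Z=\frac{|P+\mu D^\nu\tau+R|}{|D+R|^\nu}.
\]
In both cases $Z_\xi$ is bounded, and $Z_\Lambda$ tends to a positive limit, namely $1-m/\nu$ or $|\mu|$. Hence, for all large $Z$, we can solve for $\Lambda$ and $\tau$ as $C^1$ functions of $(\xi,Z)$. They have bounded derivatives, and $\tau\asymp Z$. It follows that the two functions
\[
\frac y{\bar y}=\frac{e^{-\tau}}{|D+R|},\qquad
\zeta=\frac{e^{-\nu\tau}U_2}{\bar y^m}=(1+R)\Bigl(\frac y{\bar y}\Bigr)^m|P+\mu_0D^\nu\tau+R|
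\]
are $O(e^{-c_0Z})$, and that their logarithms have bounded derivatives.

The exit point satisfies $\bar u/\bar y=e^{-2\tau}U_1/V_1\to0$ and $\kappa^u(\bar u,\bar y)=e^{-\nu\tau}U_2$. The last equation reads
\[
\bar\xi\,K(\bar\xi\bar y^{m-2},\bar y)=\zeta,\qquad\text{where } K(s,y)=k^u(sy,y)/y .
\]
The function $K$ is $C^1$ and $K(0,0)\ne0$; this holds on the face $v_2=-1$ as well. By the implicit function theorem, $\bar\xi$ and its derivatives in $(\xi,Z)$ are $O(e^{-c_0Z})$.

Finally, $e^{-Z}\le\bar y$ and $|\bar y\,dZ/d\bar y|\le\nu Z$. So for small $\theta$ the functions $F=\bar\xi$ and $Y=\bar z\,(y/\bar y)^\theta$ tend to zero, with their derivatives in $(\xi,\bar z)$, as $\bar z\to0$. Decreasing $y_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose $\chi^u\ne1$. By Lemmas~\ref{lem:horn} and~\ref{lem:cross}, only orbits of $W^u(O)$ stay in $\cU$ backwards, because an orbit that exits through $v_2=-1$ leaves $\cU$. So $W^u_\loc(\Gamma)=\Gamma$.

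Suppose $\chi^u=1$. Backward orbits in the horn with $z_0=z$ are the solutions of
\begin{equation}\label{eq:seq}
\xi_{n+1}=F(\xi_n,z_{n+1}),\qquad z_n=Y(\xi_n,z_{n+1})\qquad(n<0).
\end{equation}
The right-hand side is a contraction on sequences with the supremum norm. It is $C^1$, since the derivatives of $F$ and $Y$ are uniformly continuous. So there is a unique solution, and it is $C^1$ in $z$. In particular $\xi_0=g(z)$, with $g\in C^1$ and $g(0)=0$. As $z_n\le z_{n+1}/2$, these orbits have $\alpha$-limit set $\Gamma\cup\{O\}$.

The curve $u=y^{m-1}g(|y|^\theta)$ has slope $y^{m-2}\bigl((m-1)g+\theta zg'\bigr)$, which tends to zero with $y$. So it is a $C^1$ curve through the origin, tangent to the trace $\{u=0\}$ of $W^u(O)$. By Lemma~\ref{lem:horn}, the trace of $W^u_\loc(\Gamma)$ on $\Pi^u$ is an open subset of this curve containing the origin. Transporting it by the flow proves the theorem.
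\end{proof}

We can also solve \eqref{eq:seq} for $-k\le n<0$ with $\xi_{-k}=0$. This gives curves $\xi=g_k(z)$ in $W^u(O)$, with $g_k(0)=0$. Subtracting the two systems and using the Lipschitz bound $k$ times gives
\begin{equation}\label{eq:gk}
\sup|g_k-g|\le C2^{-k}.
\end{equation}

\subsection{Dynamics near the homoclinic figure-eight}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
The two loops have the same order, and hence the same function $f$. So the proof of Lemma~\ref{lem:horn} applies to any backward itinerary along $\Gamma_1$ and $\Gamma_2$. By Lemma~\ref{lem:cross}, an orbit in the horn of $\Gamma_i$ follows $\Gamma_i$ again if the sign of $\Gamma_i$ is $1$. It passes to the other loop if the sign is $-1$. Both loops can therefore occur infinitely often in the past only if both signs are $-1$. In that case they alternate, and we solve \eqref{eq:seq} with the two cross-maps taken in turn. The rest of the argument, including \eqref{eq:gk}, is unchanged.
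\end{proof}

\subsection{Dynamics near super-homoclinic orbits}

Let $\cS$ be super-homoclinic to $\cA$. Then all the stable and unstable signs equal $\chi$, where $\chi=1$ for a single loop and $\chi=-1$ for a figure-eight. Let $T$ be the Poincar\'e map of $\Pi^s$ for one circuit of $\cA$. Let $\cW^u$ and $\cW^s$ be the traces of the two manifolds of $\cA$ on $\Pi^s$. The curve $\cW^u$ is a graph over the $v$-axis, and $\cW^s$ is tangent to the $x$-axis. Near the origin, $|Tp|\ge2|p|$ on $\cW^u$ and $|Tp|\le|p|/2$ on $\cW^s$.

By \eqref{eq:gk} there are graphs $L^u_k\subset W^u(O)$ converging uniformly to $\cW^u$, and graphs $L^s_j\subset W^s(O)$ converging uniformly to $\cW^s$. They meet their limit curves only at the origin. Raising $k$ or $j$ by one adds one pulse.

Let $\cQ$ be the open sector in $\{v>0\}$ between $\cW^u$ and the half of $\cW^s$ with $\chi x>0$. The proof below shows that this half lies in $\{v>0\}$. We identify $p$ with $-p$, and we may assume that $\cN$ is $\sigma$-invariant. The side of $\cW^u$ or $\cW^s$ on which $\cQ$ lies is called \emph{outer}, and the other side \emph{inner}.

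\begin{lemma}\label{lem:sector}
The map $T$, extended by $T(0)=0$, is a homeomorphism between two neighborhoods of the vertex in $\overline\cQ$. The curves $L^u_k$ and $L^s_j$ lie on the inner sides of $\cW^u$ and $\cW^s$ respectively.
\end{lemma}

\begin{proof}
When an orbit of the unstable manifold leaves the box, its coordinate $u_2$ has the sign with which it entered, by Lemma~\ref{lem:flow}. Reversing time, we find that $w=\kappa^s$ has the sign $\chi$ on $\cW^s\setminus\{0\}$. Since $|v|\ll|x|$ there, Lemma~\ref{lem:sec} gives $\chi xv>0$.

Condition \eqref{eq:exit} holds on $\cW^u$. For $v>0$ we have $\kappa^s_x>0$. So $\chi w$ increases as we move horizontally from $\cW^u$ into $\cQ$, and \eqref{eq:exit} holds throughout $\overline\cQ$ near the vertex. By Lemma~\ref{lem:exit}, the map to the next incoming section is defined there and extends continuously to the vertex. It is injective.

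This map sends the two sides of $\cQ$ to a half of $\cW^s$ and a half of $\cW^u$. The other two halves are the images of the opposite halves, so they miss the image of $\cQ$. By the Jordan curve theorem, near the origin this image is one of the four sectors cut out by the two curves.

The regular part of $\{H=0\}$ is orientable, so the map preserves the orientations that the flow induces on cross-sections. For a figure-eight, the coordinates $(x,v)$ have the same orientation on both incoming sections, since $(u_2,v_2)\mapsto(-u_2,-v_2)$ preserves $L$, the quadratic part of $H$ and the orientation of $\R^4$. Hence the image sector is $\cQ$ or $-\cQ$. For a figure-eight we apply this twice. This proves the first claim.

It follows that points of $\cQ$ near the vertex make arbitrarily many circuits in both directions of time. Points of $L^u_k$ make a fixed finite number of circuits backwards. So $L^u_k$ is on the inner side near the vertex, and hence along its whole length. The same argument applies to $L^s_j$.
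\end{proof}

Put $Q=\{p\in\overline\cQ:|p|\le\delta\}$. We take $\delta$ so small that the orbit segments from $p\in Q$ to $Tp$ lie in $\cN\cap\cU$. By the preceding sections, a point whose forward iterates all lie in $Q$ belongs to $\cW^s$. A point whose backward iterates all lie in $Q$ belongs to $\cW^u$.

\begin{lemma}\label{lem:lambda}
Let $E\subset Q\setminus\cW^s$ be compact and let $\eta>0$. For all large $n$, every path in $Q\cap\{|p|\le\delta/2\}$ from $\cW^s$ to $E$ has an initial piece with the following property. Its first $n$ images lie in $Q$, and its $n$-th image joins $\{|p|\le\eta\}$ to $\{|p|=\delta\}$ within distance $\eta$ of $\cW^u$.
\end{lemma}

\begin{proof}
By compactness, the points of $E$ leave $Q$ within a bounded number of steps. So for large $n$ there is a first point $p$ of the path with $\max_{j\le n}|T^jp|=\delta$. We end the piece at $p$.

We claim that for large $n$ the maximum is attained at $j=n$. Otherwise take a sequence of counterexamples with $n\to\infty$ and $|T^jp|=\delta$ for some $j<n$. Pass to a subsequence. If $j\to\infty$, then $T^jp$ converges to a point of $\cW^u$ of norm $\delta$ whose image is in $Q$. If $j$ is constant, then $p$ converges to a point of $\cW^s$ of norm at most $\delta/2$ whose $j$-th image has norm $\delta$. Both are impossible.

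The $n$-th image of the initial point tends to the vertex. Every point of the $n$-th image of the piece has $n$ preimages in $Q$. By compactness again, it is close to $\cW^u$.
\end{proof}

Choose points $q^u\in\cW^u$ and $q^s\in\cW^s$ of $\cS$, of norm less than $\delta/2$. The flow along $\cS$ defines a diffeomorphism $T_\cS$ from a neighborhood of $q^u$ to a neighborhood of $q^s$. We take these neighborhoods so small that all orbits constructed below lie in $\cN$. We shall use the following observation, which is the mechanism of \cite{ST97,BLT22}.

\medskip
\noindent$(*)$ \emph{A path near $q^s$ with ends on opposite sides of $\cW^s$ meets $L^s_j$ for all large $j$. If the path lies in $W^u(O)$ and its orbits have made a fixed number of pulses, we obtain $n$-pulse loops for all large $n$.}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Take a short arc of $\cW^u$ near $q^u$ whose ends are sent by $T_\cS$ to opposite sides of $\cW^s$. Thicken it horizontally to a closed rectangle $B$, so thin that the images of its two end segments miss $\cW^s$. Since $B$ is small, $T(B\cap Q)\cap B=\emptyset$. Call a path in $B$ joining the end segments a \emph{traversal}. For large $k$, the curve $L^u_k$ contains a traversal. By $(*)$ we obtain $n$-pulse loops for all large $n$. They follow $\cS$ once, so $\sigma\cS$ is not needed.

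Let $K_n$ be the compact set of $p\in B$ such that $T^iT_\cS p\in Q$ for $0\le i\le n$ and $T^nT_\cS p\in B$. Then $K_n\cap K_{n+1}=\emptyset$. Apply Lemma~\ref{lem:lambda}, taking for $E$ the image of the end segment that lands on the outer side. It gives $n_0$ such that, for each $n\ge n_0$, every traversal has a subpath in $K_n$ that $T^nT_\cS$ maps to a traversal.

Fix a large $k$. By induction, each word of length $l$ in the symbols $n_0,n_0+1$ is the itinerary of a subpath of $L^u_k\cap B$ whose final image is a traversal. Different words give disjoint subpaths, and different points of $L^u_k$ lie on different orbits. The $T_\cS$-image of any traversal meets $L^s_j$ for all $j\ge j_0$, with $j_0$ independent of the traversal. The resulting loop has $j$ pulses plus a number that depends only on the word and is at most $Cl$. Given a large $n$, take $l=\lfloor n/2C\rfloor$ and adjust $j$ for each word. This gives $2^l$ different $n$-pulse loops.

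By compactness, every infinite word is the itinerary of a point of $K_{n_0}\cup K_{n_0+1}$. So the return map has a compact invariant set that factors onto the full shift on two symbols. The return times are bounded, so the flow has positive entropy on the corresponding compact invariant set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
By Theorem~\ref{thm:cross} we may assume that $\cS$ is not crossing. Then there are $C^1$ coordinates $(s_1,s_2)$ centered at $q^s$ in which $\cW^s=\{s_2=0\}$ and $T_\cS\cW^u$ is a graph $s_2=\varphi(s_1)\ge0$. We have $\varphi(0)=0$. Since $\cS$ is not coincident, $\varphi(s_*)>0$ for some small $s_*$. There are three cases.

\emph{The inner side of $T_\cS\cW^u$ is below the graph.} For large $k$, the curve $T_\cS L^u_k$ runs strictly below the graph and close to it. So it has $s_2<0$ at $s_1=0$, and $s_2>0$ at $s_1=s_*$. We apply $(*)$.

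\emph{The inner side of $\cW^s$ is $\{s_2>0\}$.} For large $j$, the curve $L^s_j$ is above the graph at $s_1=0$ and below it at $s_1=s_*$. We apply $(*)$ with time reversed.

\emph{Neither of these holds.} Then the piece of the graph between $0$ and $s_*$ is a path in $Q$ from $\cW^s$ to a point outside $\cW^s$. By Lemma~\ref{lem:lambda}, its image under some $T^n$ contains a path in $Q\setminus\cW^u$ that runs past $q^u$, as close to $\cW^u$ as we wish. The outer side of $T_\cS\cW^u$ is below the graph. So $T_\cS$ maps this path to one that runs strictly below the graph and close to it. As in the first case, it has points on both sides of $\cW^s$.

We have found a compact arc of $\cW^u$ whose ends are sent by $T_\cS T^nT_\cS$ to opposite sides of $\cW^s$. This composition of Poincar\'e maps is continuous on a neighborhood of the arc. So the same is true of a nearby arc of $L^u_k$ for large $k$, and $(*)$ applies.
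\end{proof}

\section{Super-homoclinics in the coupled Schr\"odinger equations}\label{sec:cnls}

In this section we prove Theorem~\ref{thm:cnls}.

\subsection{Set-up and the signs of the loops}

Put $\eps=1/\alpha$ and $q=\sqrt\alpha\,\psi$. System \eqref{eq:cnls} becomes
\begin{equation}\label{eq:scaled}
\ddot q=q-2q^3-2\phi^2q,\qquad \ddot\phi=\omega^2\phi-2\beta\phi^3-2\eps q^2\phi .
\end{equation}
It has the first integral
\[
H=\tfrac12(\dot\phi^2-\omega^2\phi^2+\beta\phi^4)+\eps(E+q^2\phi^2),\qquad
E=\tfrac12(\dot q^2-q^2+q^4).
\]
This family is smooth at $\eps=0$, and its linear part and its figure-eight do not depend on $\eps$. We normalize it as in Section~\ref{sec:coord}, respecting both reflections. To first order, and up to a common positive factor, $u_1,v_1=\dot q\mp q$ and $u_2,v_2=\omega\phi\mp\dot\phi$. Then we may take $H=\eps u_1v_1-u_2v_2+\cdots$, and $\mu=0$. The sections and the global map are $C^r$ in $\eps$, including at $\eps=0$. The second reflection identifies the sections of the two loops.

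The normal variational equation along a loop is $\ddot q=\bigl(1-\ell(\ell+1)\omega^2\operatorname{sech}^2\omega t\bigr)q$. With $k=1/\omega$, its solution that decays at $-\infty$ is
\[
q_*=e^t\,{}_2F_1\bigl(-\ell,\ell+1;1+k;\tfrac12(1+\tanh\omega t)\bigr).
\]
By Gauss's connection formula, $q_*=d_0e^t+b_0e^{-t}+O(e^{(1-2\omega)t})$ as $t\to+\infty$, and the expansion can be differentiated. In terms of Euler's gamma function,
\[
d_0=\frac{\Gamma(1+k)\Gamma(k)}{\Gamma(1+k+\ell)\Gamma(k-\ell)},\qquad
b_0=\frac{\sin\pi\ell}{\sin\pi k}.
\]
Hence $\frac12(\dot q_*^2-q_*^2)\to-2b_0d_0$.

In the normal coordinates, after crossing $\Pi^s$ this solution is a multiple of $(be^{-t},de^t)$, up to a shift of time. Along the loop, the linearized normal coordinates differ from the linear ones by a matrix $I+O(e^{-\omega t})$, and $\omega>2$. So $bd$ is a positive multiple of $-b_0d_0$. The signs of $b_0$ and $d_0$ are $(-1)^{\lfloor\ell\rfloor}$ and $(-1)^{\lceil\ell-k\rceil}$. Under the hypotheses of the theorem, then, $bd<0$ if the fractional part of $\ell$ is less than $k$, and $bd>0$ otherwise. We let $\cA$ be the figure-eight in the first case and one loop in the second.

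\subsection{The unstable manifold for small $\eps$}

\begin{lemma}\label{lem:uniform}
There is $y_0>0$ such that, for all small $\eps>0$, the unstable manifold of $\cA$ contains a graph $u=u_\eps(y)$, $0<y\le y_0$, in $\Pi^u$. As $\eps\to0$, $u_\eps\to0$ in $C^1$ on compact subintervals.
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lem:cross} with $m=2$, keeping track of $\eps$. Let $w_\eps(\xi,y)$ be the value of $\kappa^s$ at $G(\xi y,y)$.

For $\eps=0$, the orbit of this point has $(\phi,\dot\phi)$ on its stable separatrix. So $|v_2|\le C|(\phi,\dot\phi)|\le Ce^{-\nu t}$ in the box. The orbit therefore exits through $|v_1|=1$ at a time $\Lambda+O(1)$, and then $V_2=O(y^{2\nu})$. Lemma~\ref{lem:flow} gives $w_0=O^*(y^{\nu+1})$. By Taylor's formula, $w_0$, $\partial_\xi w_0$ and $y\partial_yw_0$ are all $O(y^{\nu+1/2})$. By Lemma~\ref{lem:sec},
\[
w_\eps=w_0+\eps y^2\bigl(P(\xi)+O(y)\bigr),\qquad P(\xi)=(a\xi+b)(c\xi+d).
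\]

Restrict to $y^{\nu-2}\le c_1\eps$, where $c_1$ is a small constant. Lemma~\ref{lem:flow} gives
\[
V_1=y(D+R),\qquad V_2=\eps y^2(P+R),
\]
with $R$ as before, uniformly in $\eps$. Hence $|v_1|^\nu/|v_2|\asymp y^{\nu-2}/\eps$. So the orbit exits through $v_2=\operatorname{sgn}(bd)$, and $\bar y$ covers an interval $(0,y_0]$ independent of $\eps$. With $Z=|\ln\bar y|$ we have
\[
\nu\tau=2\Lambda+|\ln\eps|-\ln|P+R|,\qquad Z=\Lambda-\tau-\ln|D+R| .
\]
So $\Lambda$ and $\tau$ are functions of $(\xi,Z)$ with uniformly bounded derivatives, and
\[
(\nu-2)\tau=2Z+|\ln\eps|+O(1),\qquad \Lambda\le C\tau .
\]
Now $y/\bar y=e^{-\tau}/|D+R|$ and $\bar\xi=e^{-2\tau}U_1/V_1$, where $U_1/V_1$ and its derivatives are $O(\tau^C)$. Thus the cross-map is defined on a rectangle independent of $\eps$, and its $C^1$ norm tends to zero with $\eps$. The solution $g$ of \eqref{eq:seq} then tends to zero in $C^1$.
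\end{proof}

\subsection{The passage between two pulses}

First let $\eps=0$, and follow the orbit of $(0,y)\in\Pi^u$. Its component $\phi$ is a single pulse. From \eqref{eq:scaled},
\[
\dot E=-2\phi^2q\dot q,\qquad \frac d{dt}(\dot q^2+q^2+q^4)=4q\dot q(1-\phi^2).
\]
The second identity gives $\dot q^2+q^2\le Cy^2e^{2t}$ for $t\ge0$. As $\omega>1$, the energy $E$ has a limit $E_\infty(y)$ as $t\to+\infty$. By dominated convergence, $E_\infty(y)/y^2$ tends to a positive multiple of $-b_0d_0$ as $y\to0$. After decreasing $y_0$, the function $E_\infty$ has the sign of $bd$ on $(0,y_0]$, and it tends to zero with $y$.

The small nonzero levels of $E$ consist of closed orbits of $\ddot q=q-2q^3$. On an annulus of such orbits we use coordinates $(E,\vartheta)$ in which this equation reads $\dot E=0$, $\dot\vartheta=\Omega(E)$. We measure the angle $\vartheta$ from a point with $\dot q=0$, so that $\dot q\mapsto-\dot q$ becomes $\vartheta\mapsto-\vartheta$. The frequency $\Omega(E)$ is positive and tends to zero as $E\to0$.

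Put $s=\phi$ if $bd<0$, and $s=-\dot\phi$ if $bd>0$. For $\eps>0$, we follow the curve of Lemma~\ref{lem:uniform} through one positive pulse of $\phi$ and on to the next zero of $s$. Primes on $E$, $E_\infty$ and $\vartheta$ denote derivatives in $y$.

\begin{lemma}\label{lem:twist}
The function $E_\infty$ is $C^1$ on $(0,y_0]$. Let $y$ range over a compact subinterval. For small $\eps>0$, the orbits reach $\{s=0\}$ transversely, after a time $t_\eps(y)\to\infty$. Uniformly in $y$, the arrival points satisfy
\[
E'\to E_\infty',\qquad \vartheta'/t_\eps\to(\Omega\circ E_\infty)'\qquad(\eps\to0).
\]
\end{lemma}

\begin{proof}
Start the clock when $s$ falls to a small fixed value $s_0$ in the tail of the pulse. This changes $t_\eps$ by a bounded amount. By Lemma~\ref{lem:uniform}, the data at this moment converge in $C^1$ to those for $\eps=0$. For small $s_0$ they lie well inside a fixed compact annulus on which $E$ has the sign of $bd$. There
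\[
\dot E=\phi^2f_1(E,\vartheta),\qquad \dot\vartheta=\Omega(E)+\phi^2f_2(E,\vartheta),
\]
with smooth $f_1,f_2$.

The equation $H=0$ reads $\dot\phi^2=(\omega^2-\beta\phi^2-2\eps q^2)\phi^2-2\eps E$. If $bd<0$, let $\Delta$ be its right-hand side. If $bd>0$, solve it for the small root $\phi^2$ and put $\Delta=\phi^2(\omega^2-2\beta\phi^2-2\eps q^2)^2$. In both cases $\dot s=-\sqrt\Delta$. As functions of $(s,E,\vartheta)$,
\[
\Delta\asymp s^2+\eps,\quad \phi^2=O(\Delta),\quad
\partial_E(\Delta,\phi^2)=O(\eps),\quad \partial_\vartheta(\Delta,\phi^2)=O(\eps\Delta).
\]
So $s+\sqrt\eps$ decays at an exponential rate that is bounded above and below. Hence $\Delta\le Cs_0^2e^{-c_0t}$. In particular $E$ changes by $O(s_0^2)$, and the orbit stays in the annulus. It reaches $s=0$ at a time $t_\eps\asymp|\ln\eps|$. Also
\[
\int_0^{t_\eps}\frac\eps\Delta\,dt\le C\int_0^\infty\frac{\eps\,ds}{(s^2+\eps)^{3/2}}=C .
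\]

Take $s$ as the independent variable, differentiate in $y$ at fixed $s$, and return to the time $t$ along the orbit. We obtain
\begin{equation}\label{eq:var}
\begin{aligned}
dE'/dt&=O(\Delta)E'+O(\Delta)\vartheta',\\
d\vartheta'/dt&=\bigl(\Omega_E(E)+O(\Delta+\eps/\Delta)\bigr)E'+O(\Delta)\vartheta'.
\end{aligned}
\end{equation}
Let $M(t)=1+\max_{[0,t]}|E'|$. Gronwall's inequality for the second equation gives $|\vartheta'|\le C(1+t)M(t)$. Inserting this in the first equation and using Gronwall's inequality again shows that $M$ is bounded. Thus
\[
|dE/dt|+|dE'/dt|\le C(1+t)e^{-c_0t},
\]
uniformly for small $\eps\ge0$.

For $\eps=0$ this shows that $E_\infty$ is $C^1$. On each interval of $s$ bounded away from zero, the solutions converge in $C^1$ as $\eps\to0$. Together with the last bound, this gives $(E,E')\to(E_\infty,E'_\infty)$ as $t\to\infty$ and $\eps\to0$. Finally, \eqref{eq:var} gives $\vartheta'(t_\eps)=\int_0^{t_\eps}\Omega_E(E)E'\,dt+O(1)$, which proves the second limit.
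\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cnls}]
The function $\Omega\circ E_\infty$ is positive and tends to zero as $y\to0$. So its derivative has no zeros on some compact interval, and neither has $E'_\infty$. By Lemma~\ref{lem:twist}, for small $\eps$ the unstable manifold of $\cA$ meets the section $\{s=0\}$ in an arc on which $E'\ne0$ and $|\vartheta'|$ is arbitrarily large. This arc contains a point $p$ with $\vartheta\in2\pi\mathbb Z$.

Consider the involution
\[
(q,\dot q,\phi,\dot\phi)\longmapsto
\begin{cases}(q,-\dot q,\phi,-\dot\phi)&\text{if }bd>0,\\
(q,-\dot q,-\phi,\dot\phi)&\text{if }bd<0.\end{cases}
\]
It reverses the flow and preserves $\cA$, so it exchanges the two manifolds of $\cA$. It preserves the section, and acts on it by $(E,\vartheta)\mapsto(E,-\vartheta)$. Hence it fixes $p$, and the orbit of $p$ is super-homoclinic. The traces of the two manifolds have tangent vectors $(E',\vartheta')$ and $(E',-\vartheta')$ at $p$. These are independent, since $E'\vartheta'\ne0$.
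\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

Since $\nu\ge1$, the weight condition restricts the monomials of $N$ as follows.
\begin{itemize}
\item In $\dot U_1$, every monomial has a factor $V_1$ or $V_2$.
\item In $\dot U_2$, every monomial except $U_1^\nu$ has such a factor.
\item In $\dot V_1$, every monomial except $U_1^{\nu-1}V_2$ (with $\nu\ge2$) has at least two such factors.
\item In $\dot V_2$, every monomial has at least two such factors. A monomial without $V_2$ is either $V_1^\nu$ or has degree at least $\nu+1$ in $V_1$.
\end{itemize}

Take a small $\rho>0$, and in this proof put $\Lambda=|\ln\rho|$. Allow complex data with $|x|\le1$, $|v|,|w|\le\rho$ and $|t|\le3\Lambda$. Integrate along a ray in the $t$-plane for as long as
\[
|U_1|\le2,\qquad |U_2|\le\Lambda^2,\qquad |V_1|,|V_2|\le\rho\Lambda^2 .
\]
The list above gives first $U_1=x+O^*(\rho)$ and $V_2=w+O^*(\rho^2)$. It then gives
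\[
U_2=1+O(\Lambda|x|)+O^*(\rho),\qquad V_1=v+O(\Lambda|xw|)+O^*(\rho^2).
\]
These estimates are stronger than the assumed bounds. So the solution is holomorphic, and satisfies them, on the whole polydisc.

For $w=0$ we have $V_1=v+O^*(\rho^2)$, and therefore $\dot V_2=\mu v^\nu+O^*(\rho)V_2+O^*(\rho^{\nu+1})$. Hence
\[
V_2|_{w=0}=\mu v^\nu t+O^*(\rho^{\nu+1}).
\]
The function $(V_2-V_2|_{w=0}-w)/w$ is holomorphic, and it is $O^*(\rho)$ for $|w|=\rho$. By the maximum principle it is $O^*(\rho)$ everywhere. For a given real point, choosing $\rho=2|v|$ proves the four formulas. On the smaller polydisc with $|x|\le C\rho$, Cauchy's inequalities give the bounds on the derivatives.\qed

\section{Proof of Theorem~\ref{thm:example}}

\emph{The model.} Let $h(u_2,v_2)$ be a smooth function that equals $-u_2v_2$ on $[-2,2]^2$ and whose zero set contains a regular arc joining the two positive half-axes. Take
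\[
H=u_1v_1+h,\qquad \dot u_1=-u_1,\quad \dot v_1=v_1,\quad \dot u_2=4h_{v_2},\quad \dot v_2=-4h_{u_2}.
\]
This system has a loop $\Gamma$ and is linear in the box, with $\nu=4$. For $x,v>0$ the local map is
\[
u=x(xv)^{1/4},\qquad y=v(xv)^{-1/4}.
\]
For $xv<0$ the orbit leaves the box with $v_2<0$.

In a flow box around a piece of $\Gamma$ outside the box, we may insert any odd, compactly supported isotopy of a cross-section. This keeps both $H$ and the symmetry. So we may arrange that $G$ is any odd orientation-preserving germ. We take the germ defined by
\[
x-v=2(u-y^3),\qquad v-x^3=y-u .
\]
Its linear part is $(u+y,\,y-u)$, so $\Gamma$ is transverse. The local map satisfies $u/y^3=(x/v)^2$ and $(y/u)^2=v/x^3$. Hence $\cW^u=\{x=v\}$ and $\cW^s=\{v=x^3\}$.

\emph{The curves $L^u_k$ and $L^s_j$.} Put $\xi^u=x/v-1$ and $\xi^s=v/x^3-1$, and let bars denote images under $T$. For small $\xi^u$ we have $v\asymp\bar v^2$ and $\bar\xi^u\asymp\bar v^2\xi^u$. On $L^u_0=G(\{u=0\})$ we have $\xi^u\asymp-v^2$. Therefore $\xi^u<0$ on $L^u_k$, and there
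\begin{equation}\label{eq:Lu}
\ln|\xi^u|=(2^{k+2}-2)\bigl(\ln v+O(1)\bigr).
\end{equation}
For $0<v<x^3$ we have
\begin{equation}\label{eq:inner}
0<\bar x\asymp u\le x^2,\qquad \bar\xi^s\asymp\xi^s/\bar x^2 .
\end{equation}
If also $\bar\xi^s\ge-1$, then $\xi^s$ is small and $\bar x\asymp x^2$. On $L^s_0=\{v=0\}$ we have $\xi^s=-1$. Therefore on $L^s_j$
\begin{equation}\label{eq:Ls}
\ln|\xi^s|=(2^{j+2}-4)\bigl(\ln x+O(1)\bigr).
\end{equation}
The terms $O(1)$ are uniform in $k$ and $j$.

\emph{The super-homoclinic orbit.} Fix a small $\rho>0$. Let $q^u\in\cW^u$ have $v=\rho$, and let $q^s\in\cW^s$ have $x=\rho^{\sqrt2}$. Take a closed topological disc in $\{v>0\}$ that contains $q^u$ and $q^s$ in its interior and avoids $T^{-i}q^u$ and $T^iq^s$ for $i\ge1$. Choose an odd isotopy supported in this disc and its mirror image, ending at a map $J$ with the following properties. It sends $q^u$ to $q^s$. Near $q^u$, it sends $\cW^u$ to $\cW^s$ and the side $\xi^u<0$ to the side $\xi^s<0$. Insert this isotopy in the flow, so that the Poincar\'e map becomes $J\circ T$. The points
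\[
\dots,\ T^{-2}q^u,\ T^{-1}q^u,\ q^s,\ Tq^s,\ \dots
\]
now lie on a coincident super-homoclinic orbit $\cS$.

\emph{Absence of loops.} Suppose a loop other than $\Gamma$ lies in a very thin neighborhood of the closure of $\cS\cup\sigma\cS$. It can enter the support of $J$ only near $\pm q^u$. Until it does so, it follows $L^u_0,L^u_1,\dots$ with increasing $|v|$, and does not meet $\{v=0\}$. So, up to symmetry, it arrives at a point $p\in L^u_k$ very close to $q^u$, and $k$ is large.

We claim that $Jp$ lies on no $L^s_j$. If it did, $j$ would be large as well. Since $\xi^s(Jp)\asymp\xi^u(p)$, the ratio of \eqref{eq:Ls} to \eqref{eq:Lu} would be close to $1$. But for small $\rho$ this ratio is within a factor $1.2$ of $2^{j-k}\sqrt2$, which is impossible.

The point $Jp$ lies in the region $0<v<x^3$. By \eqref{eq:inner}, along its further orbit $x$ stays positive and decreases, while $\xi^s$ stays negative and grows in modulus. These iterates stay away from $\pm q^u$, so $J$ does not act again. They never land on $\{v=0\}$. Hence they reach the region $v<0<x$. The orbit then leaves the box with $v_2<0$, and so leaves the neighborhood. This is a contradiction.\qed

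\begin{thebibliography}{SSTC98}

\bibitem[Bak24]{Bak24} S.~Bakrani, Dynamics near homoclinic orbits to a saddle in four-dimensional systems with a first integral and a discrete symmetry, arXiv:2411.02641.

\bibitem[Bak26]{Bak26} S.~Bakrani, Spatial switching near a four-loop homoclinic bouquet: a mechanism for multi-bump bound states in coupled nonlinear Schr\"odinger systems, arXiv:2611.31846.

\bibitem[BK02]{BK02} G.~R.~Belitskii and A.~Ya.~Kopanskii, Equivariant Sternberg--Chen theorem, \emph{J. Dynam. Differential Equations} 14 (2002), 349--367.

\bibitem[BLT22]{BLT22} S.~Bakrani, J.~S.~W.~Lamb and D.~Turaev, Invariant manifolds of homoclinic orbits and the dynamical consequences of a super-homoclinic: a case study in $\R^4$ with $\mathbb Z_2$-symmetry and integral of motion, \emph{J. Differential Equations} 327 (2022), 1--63; arXiv:2008.01911.

\bibitem[Bon00]{Bon00} P.~Bonckaert, Symmetric and reversible families of vector fields near a partially hyperbolic singularity, \emph{Ergodic Theory Dynam. Systems} 20 (2000), 1627--1637.

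\bibitem[BW95]{BW95} K.~Burns and H.~Weiss, A geometric criterion for positive topological entropy, \emph{Comm. Math. Phys.} 172 (1995), 95--118.

\bibitem[GS72]{GS72} N.~K.~Gavrilov and L.~P.~Shilnikov, On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve.~I, \emph{Math. USSR-Sb.} 17 (1972), 467--485.

\bibitem[Hom96]{Hom96} A.~J.~Homburg, Global aspects of homoclinic bifurcations of vector fields, \emph{Mem. Amer. Math. Soc.} 121 (1996), no.~578.

\bibitem[IY91]{IY91} Yu.~S.~Ilyashenko and S.~Yu.~Yakovenko, Finitely-smooth normal forms of local families of diffeomorphisms and vector fields, \emph{Russian Math. Surveys} 46:1 (1991), 1--43.

\bibitem[KY01]{KY01} J.~Kennedy and J.~A.~Yorke, Topological horseshoes, \emph{Trans. Amer. Math. Soc.} 353 (2001), 2513--2530.

\bibitem[SS74]{SS74} R.~J.~Sacker and G.~R.~Sell, Existence of dichotomies and invariant splittings for linear differential systems.~I, \emph{J. Differential Equations} 15 (1974), 429--458.

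\bibitem[SSTC98]{SSTC} L.~P.~Shilnikov, A.~L.~Shilnikov, D.~V.~Turaev and L.~O.~Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}, World Scientific, 1998.

\bibitem[ST97]{ST97} L.~P.~Shilnikov and D.~V.~Turaev, Super-homoclinic orbits and multi-pulse homoclinic loops in Hamiltonian systems with discrete symmetries, \emph{Regul. Chaotic Dyn.} 2:3--4 (1997), 126--138.

\bibitem[Tur01]{Tur01} D.~Turaev, Multi-pulse homoclinic loops in systems with a smooth first integral, in \emph{Ergodic Theory, Analysis, and Efficient Simulation of Dynamical Systems}, Springer, 2001, 691--716.

\bibitem[Tur14]{Tur14} D.~Turaev, Hyperbolic sets near homoclinic loops to a saddle for systems with a first integral, \emph{Regul. Chaotic Dyn.} 19 (2014), 681--693.

\end{thebibliography}

\end{document}
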